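# Fine Selmer groups via Galois invariants: a short proof of Lim's theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lim proved that if the dual fine Selmer group of an abelian variety is torsion over the cyclotomic $\mathbb Z_p$-extension, then it is torsion over all but finitely many $\mathbb Z_p$-extensions inside any $\mathbb Z_p^2$-extension containing the cyclotomic one. We give a short, self-contained proof. The fine Selmer group over every field is a quotient of the invariants of one explicit Galois module. Changing the field then needs no control theorem, and a single determinant finishes the argument. The same construction removes the cyclotomic hypothesis and bounds the number of exceptions.

## 1. Introduction

Let $p$ be an odd prime and $F$ a number field. Let $S$ be a finite set of places containing those above $p$ and $\infty$, and let $F_S$ be the maximal extension of $F$ unramified outside $S$. It contains every $\mathbb Z_p^d$-extension of $F$. For $F\subseteq L\subseteq F_S$, put $G_L=\operatorname{Gal}(F_S/L)$.

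Let $W$ be a discrete $p$-primary $G_F$-module. For $L/F$ finite, its fine Selmer group is
$$
R(L)=\ker\Big(H^1(G_L,W)\to\bigoplus_{w\mid S}H^1(L_w,W)\Big).
$$
For infinite $L/F$, take the direct limit over finite subextensions. Write $Y(L)=R(L)^\vee$ for the Pontryagin dual. When $L/F$ is Galois, $Y(L)$ is a module over $\Lambda(L)=\mathbb Z_p[[\operatorname{Gal}(L/F)]]$, and "torsion" refers to this ring.

**Theorem 1.** *Suppose that $W\cong(\mathbb Q_p/\mathbb Z_p)^e$ as a group. Let $K/F$ be a $\mathbb Z_p^2$-extension containing $F^{\rm cyc}$. If $Y(F^{\rm cyc})$ is torsion, then $Y(L)$ is torsion for all but finitely many $\mathbb Z_p$-extensions $L/F$ contained in $K$.*

For $W=A[p^\infty]$, with $A/F$ any abelian variety and $S$ containing its bad primes, this is the main theorem of Lim [L21, Theorem 1.2 = Theorem 3.9]. For the module attached to a modular form it is [L21, Theorem 4.4], since torsion over $\mathcal O[[\Gamma]]$ and over $\mathbb Z_p[[\Gamma]]$ are equivalent for a ring of $p$-adic integers $\mathcal O$.

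### Previous proofs

Lim's proof has three stages.

1. It quotes [L17, Proposition 7.2] to show that $Y(K)$ is torsion. That paper studies $Y$ by embedding it in a second Iwasawa cohomology group through Poitou–Tate duality, and obtains descent for that group from a spectral sequence.
2. It applies the structure theorem for $\Lambda(K)$-modules. The pseudo-null error terms are treated with a spectral sequence for Ext.
3. It descends from $K$ to $L$ by inflation–restriction.

The most direct alternative we know is the method used for classical Selmer groups in [L26, §§2–3], which refines results of [GHKL] and [KMS] and adapts to fine Selmer groups. It avoids global duality by proving a control theorem for $K/F^{\rm cyc}$. This requires a global-to-local diagram, the cohomological dimension of $\mathbb Z_p$, and estimates for the local restriction kernels. It then uses two-variable characteristic ideals and a second comparison of Selmer groups for $K/L$.

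### What is new

Our proof, given completely in §2, never estimates the kernel or cokernel of a restriction map between Selmer groups. One cocycle calculation replaces both the ascent and the descent. The proof uses no arithmetic duality, $H^2$, inflation–restriction, structure theorem, pseudo-null modules or characteristic ideals. Its inputs are three textbook facts (see [NSW]).

* **(F1)** $H^1(G_F,M)$ is finite for every finite $G_F$-module $M$. This follows from Hermite–Minkowski.
* **(F2)** Only finitely many primes of $F^{\rm cyc}$ lie above each finite prime of $F$.
* **(F3)** The Iwasawa algebra of $\mathbb Z_p^d$ is $\mathbb Z_p[[t_1,\dots,t_d]]$. A compact module over it is finitely generated if its quotient by the maximal ideal is finite (Nakayama's lemma).

Section 3 proves two refinements that we have not found in the literature. Section 4 treats Lim's variant for Hida families. Neither section is needed for Theorem 1.

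### Credit for the ideas

The construction in §2 imitates modular symbols, with primes in place of cusps. Describing a relative or compactly supported $H^1$ as a group of invariants is classical [BE, AS]. Compactly supported cohomology is applied to fine Selmer groups over function fields in [GRS]. Our formulas (2) and (3) are elementary counterparts of the Poitou–Tate sequence and descent isomorphism in [L17, §2].

The determinant trick is standard. Studying all $\mathbb Z_p$-extensions through one multivariable module goes back to Greenberg [G].

## 2. Proof of Theorem 1

Let $\Sigma$ be the set of finite primes of $F_S$ above $S$. The group $G_F$ acts on functions $\varphi:\Sigma\to W$ by
$$
(\sigma\varphi)(w)=\sigma\big(\varphi(\sigma^{-1}w)\big).
$$
Let $C$ be the module of functions fixed by some open subgroup of $G_F$. It contains $W$ as the constant functions. Put
$$
Q=C/W,\qquad C(L)=C^{G_L},\qquad Q(L)=Q^{G_L}.
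$$

**Lemma.** *For every discrete $p$-primary $G_F$-module $W$ and every $F\subseteq L\subseteq F_S$, there is a natural exact sequence*
$$
C(L)\longrightarrow Q(L)\longrightarrow R(L)\longrightarrow0 .
$$

*Proof.* The sequence $0\to W\to C\to Q\to0$ gives an exact sequence
$$
C(L)\to Q(L)\xrightarrow{\ \delta\ }H^1(G_L,W),
$$
where $\delta$ sends the class of $\varphi$ to the class of the cocycle $c(\sigma)=\sigma\varphi-\varphi$. We show that the image of $\delta$ is $R(L)$. By taking direct limits, we may assume that $L/F$ is finite.

Infinite places impose no condition, since $p$ is odd. For $w\in\Sigma$, the absolute Galois group of $L_w$ maps onto the stabilizer $D_w\subseteq G_L$. So a cocycle $c$ is locally trivial at $w$ exactly when there is an $a\in W$ with
$$
c(\sigma)=\sigma a-a\qquad\text{for all }\sigma\in D_w. \tag{1}
$$

If $c(\sigma)=\sigma\varphi-\varphi$, then evaluation at $w$ gives (1) with $a=\varphi(w)$. Hence the image of $\delta$ lies in $R(L)$.

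Conversely, let $c$ represent a class in $R(L)$. The cocycle identity says that
$$
\sigma*a=\sigma a-c(\sigma)
$$
is an action of $G_L$ on the set $W$. Condition (1) says that $D_w$ has a fixed point for this action. Choose representatives $w_i$ of the $G_L$-orbits in $\Sigma$, and a fixed point $a_i$ of each $D_{w_i}$. Then
$$
\varphi(\sigma w_i)=\sigma*a_i\qquad(\sigma\in G_L)
$$
is a well-defined function on $\Sigma$. It satisfies $\varphi(\sigma w)=\sigma(\varphi(w))-c(\sigma)$ for all $w$, which means that $\sigma\varphi-\varphi=c(\sigma)$. Since $c$ vanishes on an open subgroup, $\varphi$ lies in $C$. Its class belongs to $Q(L)$ and maps to the class of $c$. ∎

Put $X(L)=Q(L)^\vee$ and $N(L)=C(L)^\vee$. For $L/F$ Galois, the lemma gives an exact sequence of $\Lambda(L)$-modules
$$
0\to Y(L)\to X(L)\to N(L). \tag{2}
$$

Write $\Lambda=\Lambda(K)$ and $X=X(K)$. For $F\subseteq L\subseteq K$ we have the tautology $Q(L)=Q(K)^{\operatorname{Gal}(K/L)}$. Its dual is
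$$
X(L)=X/I_LX,\qquad I_L=\ker\big(\Lambda\to\Lambda(L)\big). \tag{3}
$$

Choose a basis $\gamma,h$ of $\operatorname{Gal}(K/F)$ such that $h$ generates $\operatorname{Gal}(K/F^{\rm cyc})$. Then $\Lambda=\mathbb Z_p[[s,t]]$, with $s=\gamma-1$ and $t=h-1$.

**Step 1: $X$ is finitely generated and $X/tX$ is torsion.** Let $L$ be $F$ or $F^{\rm cyc}$. By (F2), $G_L$ has finitely many orbits on $\Sigma$. An invariant function is determined by one value on each orbit. Thus $C(L)$ embeds in a finite power of $W$, and $N(L)$ is finitely generated over $\mathbb Z_p$.

The group $H^1(G_F,W)[p]$ is a quotient of $H^1(G_F,W[p])$, which is finite by (F1). So $Y(F)$ is finitely generated over $\mathbb Z_p$, and by (2) so is $X(F)$. By (3) and (F3), $X$ is finitely generated over $\Lambda$.

For $L=F^{\rm cyc}$, both $Y(L)$ and $N(L)$ are torsion. By (2), $X/tX=X(F^{\rm cyc})$ is therefore killed by some nonzero $f(s)\in\mathbb Z_p[[s]]$.

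**Step 2: one nonzero power series kills every $Y(L)$.** Let $x_1,\dots,x_n$ generate $X$, and write
$$
f(s)x_i=t\sum_j b_{ij}x_j,\qquad b_{ij}\in\Lambda .
$$
Multiplying by the adjugate matrix shows that
$$
\Delta=\det\big(f(s)\,\mathrm{Id}-t\,(b_{ij})\big)
$$
kills $X$. It is nonzero because $\Delta(s,0)=f(s)^n$. By (2) and (3), its image in $\Lambda(L)$ kills $Y(L)$ for every $L\subseteq K$.

**Step 3: this image is nonzero for almost all $L$.** Let $L\subset K$ be a $\mathbb Z_p$-extension of $F$. Identify $\operatorname{Gal}(L/F)$ with $\mathbb Z_p$, so that $\Lambda(L)=\mathbb Z_p[[u]]$. Let $a,b\in\mathbb Z_p$ be the images of $\gamma,h$. The point $[a:b]\in\mathbb P^1(\mathbb Q_p)$ determines $\operatorname{Gal}(K/L)$, and hence $L$.

Let $\Delta_m$ be the nonzero homogeneous part of $\Delta$ of lowest degree $m$. The image of $\Delta$ in $\Lambda(L)$ is
$$
\Delta\big((1+u)^a-1,\ (1+u)^b-1\big)=\Delta_m(a,b)\,u^m+O(u^{m+1}).
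$$
A nonzero binary form of degree $m$ has at most $m$ zeros in $\mathbb P^1(\mathbb Q_p)$. So $Y(L)$ is torsion for all but at most $m$ fields $L$. This proves Theorem 1. ∎

## 3. Two refinements

Let $W=A[p^\infty]$ for an abelian variety $A/F$. Let $K/F$ be any $\mathbb Z_p^d$-extension, not necessarily containing $F^{\rm cyc}$. As in Step 3, a basis of $\operatorname{Gal}(K/F)$ identifies the $\mathbb Z_p$-extensions $L\subseteq K$ with the points $[a_1:\dots:a_d]$ of $\mathbb P^{d-1}(\mathbb Q_p)$. Put
$$
r(L)=\operatorname{rank}_{\Lambda(L)}Y(L).
$$

**Theorem 2.**

*(a) For each $k\ge1$, the set $\{L:r(L)\ge k\}$ is Zariski closed in $\mathbb P^{d-1}(\mathbb Q_p)$. In particular, if $d=2$ and $Y(L)$ is torsion for any one $L$, then it is torsion for all but finitely many $L$.*

*(b) Let $d=2$. Suppose that $Y(L_0)$ is torsion, with characteristic power series $g\in\Lambda(L_0)=\mathbb Z_p[[s]]$. Then*
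$$
\prod_{L\ne L_0}\Big((1+s)^{[L\cap L_0:F]}-1\Big)^{r(L)}\quad\text{divides}\quad g .
$$
*In particular, $\sum_L r(L)\le\operatorname{ord}_{s=0}g$, so there are at most $\operatorname{ord}_{s=0}g$ exceptions.*

The last inequality is a fine Selmer analogue, with multiplicities, of the bounds in [GHKL, Proposition 3.9] and [L26, Theorem 3.3]. The proof of (b) uses the divisibility idea of [L26, Proposition 2.2]. We need no condition on the reduction of $A$, or on the splitting or ramification of primes in $L_0$.

*Proof.* We use one further fact: an abelian variety over a finite extension of $\mathbb Q_\ell$ has finite rational torsion [M].

Let $L/F$ be a $\mathbb Z_p$-extension with layers $L_j$, and let $\omega_j=(1+u)^{p^j}-1\in\Lambda(L)$. The module $N(L)/\omega_jN(L)$ is dual to
$$
C(L_j)\cong\bigoplus_{w\mid S,\ w\nmid\infty}A(L_{j,w})[p^\infty],
$$
which is finite. By Nakayama's lemma, $N(L)$ is finitely generated and vanishes after localization at any height-one prime $\mathfrak q$ containing some $\omega_j$. So (2) gives
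$$
Y(L)_{\mathfrak q}=X(L)_{\mathfrak q}\qquad\text{for every such }\mathfrak q. \tag{4}
$$
In particular, $X(L)$ has rank $r(L)$.

Formula (3) and the finite generation of $X=X(K)$ hold as before. Choose a finite presentation matrix $B$ of $X$ over $\Lambda=\mathbb Z_p[[t_1,\dots,t_d]]$, with $n$ columns indexed by the generators. By (3), its image over $\Lambda(L)$ presents $X(L)$, and so has rank $n-r(L)$.

(a) The set is empty for $k>n$. For $k\le n$, we have $r(L)\ge k$ exactly when all minors of $B$ of size $n-k+1$ vanish in $\Lambda(L)$. It suffices to show that the vanishing of a given $\Delta\in\Lambda$ in $\Lambda(L)$ is a Zariski closed condition. Expand formally
$$
\Delta(\exp z_1-1,\dots,\exp z_d-1)=\sum_{j\ge0}P_j(z_1,\dots,z_d),
$$
with $P_j$ homogeneous of degree $j$ over $\mathbb Q_p$. The substitution $u=\exp z-1$ embeds $\Lambda(L)$ in $\mathbb Q_p[[z]]$ and sends the image of $\Delta$ to $\sum_jP_j(a_1,\dots,a_d)z^j$. This vanishes exactly on the common zero set of the $P_j$.

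(b) Let $h_L$ generate $\operatorname{Gal}(K/L)$, and put $\pi_L=h_L-1$. These elements generate the distinct prime ideals $I_L$ of the factorial ring $\Lambda$.

Every $n\times n$ submatrix of $B$ has rank at most $n-r(L)$ modulo $\pi_L$. By Smith normal form over the discrete valuation ring $\Lambda_{(\pi_L)}$, its determinant is divisible by $\pi_L^{r(L)}$. Thus $\prod_L\pi_L^{r(L)}$, a finite product by (a), divides every $n\times n$ minor of $B$.

Now reduce to $\Lambda(L_0)$. The greatest common divisor of the reduced minors is the characteristic power series of $X(L_0)$, by Smith normal form at each height-one prime. For $L\neq L_0$, the image of $h_L$ generates $\operatorname{Gal}(L_0/L\cap L_0)$. So $\pi_L$ becomes a unit times $(1+s)^{[L\cap L_0:F]}-1$.

The product in (b) therefore divides the characteristic power series of $X(L_0)$. By (4), that series and $g$ have the same valuation at every prime factor of the product. ∎

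## 4. Hida families

The same proof works when the coefficients vary instead of the field. Let $\mathcal R=\mathcal O[[T]]$, where $\mathcal O$ is the ring of integers of a finite extension of $\mathbb Q_p$. Let $\mathcal A\cong(\mathcal R^\vee)^2$ carry a continuous $\mathcal R$-linear action of $G_F$. Below, $P$ ranges over the height-one primes of $\mathcal R$ not containing $p$, and a subscript indicates the coefficient module.

**Theorem 3.** *Let $L/F$ be a $\mathbb Z_p$-extension. Suppose that, for one prime $P_0$,*

* *$Y_{\mathcal A[P_0]}(L)$ is torsion, and*
* *$H^0(F_v,\mathcal A[P_0])$ is finite for each finite $v\in S$ that splits completely in $L$.*

*Then $Y_{\mathcal A}(L)$ is torsion over $\mathcal R[[\operatorname{Gal}(L/F)]]$, and $Y_{\mathcal A[P]}(L)$ is torsion for all but finitely many $P$.*

This corresponds to [L21, Theorem 5.3], where the local finiteness is assumed for $v\nmid p$ and quoted from the literature for $v\mid p$.

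*Proof.* Fix $w_0\in\Sigma$. As an $\mathcal R$-module, $Q_{\mathcal A}$ is identified with the functions in $C_{\mathcal A}$ vanishing at $w_0$. Hence the natural map $Q_{\mathcal A[P]}\to Q_{\mathcal A}[P]$ is bijective. Taking invariants and duals gives
$$
X_{\mathcal A}(L)/PX_{\mathcal A}(L)=X_{\mathcal A[P]}(L).
$$
The right side is finitely generated over $\Lambda(L)=\mathbb Z_p[[u]]$, as in Step 1. By Nakayama's lemma, $X_{\mathcal A}(L)$ is finitely generated over $\mathcal R[[u]]$.

Decompose $N_{\mathcal A[P_0]}(L)$ according to the finite places $v\in S$. If $v$ does not split completely in $L$, it has finitely many primes above it, so its summand is finitely generated over $\mathbb Z_p$. If $v$ splits completely, its decomposition groups lie in $G_L$. The values of invariant functions at primes above $v$ are then killed by $\#H^0(F_v,\mathcal A[P_0])$. Thus every summand is torsion.

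By (2), some nonzero $f\in\mathbb Z_p[[u]]$ kills $X_{\mathcal A[P_0]}(L)$. Apply Step 2 with a generator of $P_0$ in place of $t$. This gives $\Delta\in\mathcal R[[u]]$ that kills $X_{\mathcal A}(L)$ and satisfies $\Delta\equiv f^n\not\equiv0\pmod{P_0}$. By (2), it kills $Y_{\mathcal A}(L)$ and every $Y_{\mathcal A[P]}(L)$.

A nonzero coefficient of $\Delta$ lies in only finitely many $P$. For all other $P$, the image of $\Delta$ is nonzero in the domain $(\mathcal R/P)[[u]]$, which is finite over $\mathbb Z_p[[u]]$. Hence $Y_{\mathcal A[P]}(L)$ is torsion. ∎
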